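# Exact device-independent characterization of entanglement over real and complex numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every entanglement witness over real Hilbert spaces can be converted into a linear Bell inequality without loss. For any number of parties, any finite dimensions, and any real observable, we construct a network Bell functional whose maximum for a given source equals the largest expectation value reachable from that source by local operations. Its bounds for real-separable and complex-separable sources are therefore exactly the maximal real and complex separability eigenvalues. All real-entangled states, including those that are separable over complex numbers, can thus be certified and quantified with untrusted devices. An encoding based on secret sharing makes the error linear in the observed imperfections. We also give a three-device inequality whose maximum for any two-rebit source equals the rebit concurrence.

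## I. Introduction

Entanglement is defined through the mathematical description of a composite system, whereas Bell's theorem concerns observed correlations alone [1]. The two notions differ, since some entangled states have a local model [2]. Entanglement witnesses detect every entangled state, but they rely on a trusted model of the measurements.

This reliance matters in particular when the number system of quantum theory is itself in question. Caves, Fuchs, and Rungta (CFR) observed [3] that

$$\rho_r=\tfrac14\left(1+r\,\sigma_y\otimes\sigma_y\right),\qquad 0<|r|\le1, \tag{1}$$

is separable as a state of two qubits but entangled as a state of two rebits, i.e., real two-level systems. Prasannan *et al.* realized such states with photons [4]. They constructed real witnesses from separability eigenvalues [5], traced the entanglement to a residual term that has no expansion in real product states, and proposed extensions to more parties and higher dimensions. Their analysis presupposes known dimensions, a known real basis, and calibrated local measurements of $\sigma_y$, which is not an observable of a single rebit.

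An ordinary Bell test cannot remove these assumptions because residual entanglement produces no nonlocality [6]. Such tests also always have a real simulation [7]. Networks with independent sources, however, do separate real from complex quantum theory [8], and large gaps [9] and exact real bounds [10] are now known. Closest to our question, Weilenmann, Gisin, and Sekatski allowed the sources to share a real state [11]. They proved that a CFR state with $|r|=1$ is necessary and sufficient for the maximal score in the test of Ref. [8], and they obtained numerical bounds for intermediate scores. These works give neither an exact trade-off nor a test for every real-entangled state.

Over complex numbers, all entanglement can be detected with trusted quantum inputs [12,13]. This trust can be replaced by self-tests, either with auxiliary sources [14] or, as shown by Sekatski and Pauwels [15], in the broadcast scenario [16]. See also Refs. [17] for the self-testing of states in networks and Ref. [18] for bias bounds with imperfect devices. In Refs. [14,15], the witness keeps its original bound when the self-test is passed perfectly. Generic robustness estimates add an error of the order of the square root of the self-test's deficit, which no fixed linear penalty compensates. Moreover, these two schemes are insensitive to partial transposition and so cannot detect the entanglement of Eq. (1).

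In this work, we construct for every real witness a linear Bell inequality with the same bound and the same violation. This gives, to our knowledge, the first device-independent certification of all real-entangled states. The lossless conversion appears to be new for complex witnesses as well. For the network of Ref. [11], we further obtain an exact trade-off between a Bell score and real entanglement. All results are analytical, and proofs are given in the Supplemental Material (SM).

## II. Theory

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, and let all spaces be finite dimensional. An $n$-partite state is $\mathbb K$ separable if it is a mixture of products of states over $\mathbb K$. For a real symmetric operator $L$, the largest expectation value among such states is the maximal separability eigenvalue $g^{(\mathbb K)}_{\max}$ [4,5].

The decomposition used in Ref. [4] extends to every real state as

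$$\rho=\rho_{\rm loc}+\rho_{\rm res},\qquad \rho_{\rm loc}=2^{-n}\sum_{I\subseteq\{1,\dots,n\}}\rho^{\mathrm T_I}, \tag{2}$$

where $\mathrm T_I$ transposes the parties in $I$. Here, $\rho_{\rm loc}$ is the orthogonal projection onto the span of real product states. If $\rho$ is $\mathbb C$ separable, the average replaces each local factor by its real part, so $\rho_{\rm loc}$ is $\mathbb R$ separable. Such a state is thus $\mathbb R$ entangled exactly when $\rho_{\rm res}\neq0$; cf. Ref. [19].

We consider the following network. The parties share a state $\rho$ of unknown dimension. Party $j$ applies an unknown channel $\mathcal E_j$ with three outputs, labeled $j0$, $j1$, and $j2$. Outputs $j1$ and $j2$ go to two separate outer devices, and all outputs $j0$ go to one central device. The $2n+1$ devices then receive freely chosen settings and respond without communicating.

In a $\mathbb K$ *strategy*, the state, the Kraus operators, and the measurement operators have entries in $\mathbb K$ and are otherwise arbitrary. All channels and devices may share randomness. Independent auxiliary sources are included in the $\mathcal E_j$. Any further quantum system shared between the parties, and any classical variable correlated with the source, is counted as part of $\rho$.

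Untrusted devices can always process their inputs locally. The appropriate counterpart of an expectation value is therefore

$$h^{(\mathbb K)}_L(\rho)=\max_{\Lambda_1,\dots,\Lambda_n}\mathrm{tr}\left[L\,(\Lambda_1\otimes\cdots\otimes\Lambda_n)(\rho)\right], \tag{3}$$

where the $\Lambda_j$ are channels over $\mathbb K$ into the local spaces of $L$. For $\mathbb K$-separable $\rho$, this equals $g^{(\mathbb K)}_{\max}$, because local channels preserve separability and can prepare any product state.

Our main result is the following. *For every real symmetric $L$, there is an explicit Bell functional $\mathcal B_L$, linear in the observed probabilities, such that*

$$\max_{\mathbb K\text{ strategies with source }\rho}\mathcal B_L=h^{(\mathbb K)}_L(\rho) \tag{4}$$

*holds for both fields and for all states $\rho$ over $\mathbb K$.*

The central device is needed. If every device received systems from one party only, all probabilities of a real strategy would be expectation values of products of real symmetric operators. They would then depend on $\rho_{\rm loc}$ alone, in agreement with Ref. [6].

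## III. Proposed experiment

We first describe the ideal implementation, which uses real operations only. None of its details is assumed in the upper bounds.

Without loss of generality, $L$ acts on $m$ rebits per party, with $m$ even (SM, Sec. A). For $s,t,z\in V=\mathbb F_2^m$, let $\sigma_x(s)|z\rangle=|z+s\rangle$ and $\sigma_z(t)|z\rangle=(-1)^{t\cdot z}|z\rangle$. For $u,v\in V^n$, the operators $\sigma(u,v)=\bigotimes_j\sigma_x(u_j)\sigma_z(v_j)$ form an orthogonal basis of the real matrices. They are symmetric when $u\cdot v=\sum_j u_j\cdot v_j=0\pmod 2$ and antisymmetric otherwise. Hence,

$$L=\sum_{u\cdot v=0}\ell(u,v)\,\sigma(u,v),\qquad \ell(u,v)\in\mathbb R. \tag{5}$$

Let $M$ be the binary $m\times m$ matrix with diagonal blocks $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and let $N=1+M$. Both are symmetric, and $MN=NM=1$. Each party applies the real isometry

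$$E|\chi\rangle=2^{-m}\sum_{\alpha,\beta\in V}(-1)^{\alpha\cdot M\beta}\,\big[\sigma_x(\alpha)\sigma_z(\beta)|\chi\rangle\big]_0\,|\alpha\rangle_1|\beta\rangle_2. \tag{6}$$

This is a version of the two-out-of-three secret sharing of Cleve, Gottesman, and Lo [20]. The central device receives an encrypted state, and each outer device receives half of the key. For earlier self-tests of code spaces, see Ref. [21].

The devices have three types of settings.

1. Every device has an $x$ setting and a $z$ setting. Each returns a string $o\in V$ for every output $jk$ that the device receives. The sign $(-1)^{s\cdot o}$ is denoted by $X_{jk}(s)$ or $Z_{jk}(s)$, respectively. Ideally, these are $\sigma_x(s)$ and $\sigma_z(s)$ on share $jk$.
2. For each pair $(s,t)$, every outer device has two binary observables $D_\pm$. If $s\cdot t=0$, they are returned together in one setting and ideally equal $\sigma_x(s)$ and $\sigma_z(t)$. If $s\cdot t=1$, they belong to two settings and ideally equal $[\sigma_x(s)\pm\sigma_z(t)]/\sqrt2$.
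3. For each $(u,v)$ with $u\cdot v=0$, the central device has one setting that returns two signs, $C_x$ and $C_z$. Ideally, these are the commuting observables $\bigotimes_j\sigma_x(u_j)$ and $\bigotimes_j\sigma_z(v_j)$.

The state is read out through the correlators

$$\Gamma(u,v)=\langle C_xC_zK\rangle,\qquad K=\prod_jZ_{j1}(v_j)Z_{j2}(u_j). \tag{7}$$

The remaining data test the devices. Ideally, the values of $X_{jk}(s)$ and $Z_{jk}(t)$ at an outer device are predicted by $P_{jk}(s)$ and $Q_{jk}(t)$, respectively, where

$$\begin{aligned}P_{j1}(s)&=X_{j0}(s)Z_{j2}(Ms), & Q_{j1}(t)&=Z_{j0}(Mt)X_{j2}(Mt),\\ P_{j2}(s)&=Z_{j0}(s)Z_{j1}(Ns), & Q_{j2}(t)&=X_{j0}(Nt)X_{j1}(Nt).\end{aligned} \tag{8}$$

Suppressing labels, set $(F_+,F_-)=(P,Q)$ if $s\cdot t=0$ and $F_\pm=(P\pm Q)/\sqrt2$ if $s\cdot t=1$. The latter case yields a Clauser-Horne-Shimony-Holt test [22]. We define the deficits

$$\begin{aligned}e_{jk}(s,t)&=4-\langle XP\rangle-\langle ZQ\rangle-\langle D_+F_+\rangle-\langle D_-F_-\rangle,\\ \bar e_{jk}(s)&=2^{-m}\sum_te_{jk}(s,t).\end{aligned} \tag{9}$$

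The central outcomes are compared with

$$G_x=\prod_jX_{j1}(u_j)Z_{j2}(Mu_j),\qquad G_z=\prod_jZ_{j1}(Nv_j)X_{j2}(v_j), \tag{10}$$

which gives the total deficit

$$\Delta(u,v)=2-\langle C_xG_x\rangle-\langle C_zG_z\rangle+\sum_j\left[\bar e_{j1}(u_j)+\bar e_{j2}(v_j)\right]. \tag{11}$$

Both $\Gamma$ and $\Delta$ are linear in the observed probabilities. The ideal implementation yields $\Delta(u,v)=0$ and $\Gamma(u,v)=\mathrm{tr}[\rho\,\sigma(u,v)]$ for every input state (SM, Sec. A).

## IV. Results

Our central estimate is proved in Sec. B of the SM. *For every $\mathbb K$ strategy with source $\rho$, there is a mixture $\Lambda$ of product channels over $\mathbb K$ such that*

$$\big|\Gamma(u,v)-\mathrm{tr}[\sigma(u,v)\Lambda(\rho)]\big|\le(16n+1)\,\Delta(u,v) \tag{12}$$

*holds simultaneously for all $(u,v)$ with $u\cdot v=0$.*

The error is linear in the deficit, and the constant does not depend on any dimension. The reason is that $\Gamma$ uses only the $z$ setting of each outer device, which the extraction map $\Lambda$ reproduces exactly. All other imperfections enter through the probability that two commuting observables disagree, and this probability is quadratic in the state-vector errors.

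We now define

$$\mathcal B_L=\sum_{u\cdot v=0}\Big[\ell(u,v)\,\Gamma(u,v)-(16n+1)\,|\ell(u,v)|\,\Delta(u,v)\Big]. \tag{13}$$

Equation (12) implies $\mathcal B_L\le\mathrm{tr}[L\Lambda(\rho)]\le h_L^{(\mathbb K)}(\rho)$. Applying the optimal channels of Eq. (3), followed by the ideal implementation, attains this value. This proves Eq. (4).

In particular, we obtain the tight Bell inequalities

$$\mathcal B_L\le g^{(\mathbb K)}_{\max}\quad\text{for all $\mathbb K$-separable sources of any dimension}, \tag{14}$$

while the ideal experiment gives $\mathcal B_L=\mathrm{tr}(L\rho)$. The $\mathbb R$-separable states form a compact convex set, so every $\mathbb R$-entangled state has a real witness $L$. Hence, *every $\mathbb R$-entangled state violates one of these inequalities.*

The violation is robust. If each measured correlator is within $\eta$ of its ideal value, then $e_{jk}\le(2+2\sqrt2)\eta\le5\eta$ and $\Delta\le(10n+2)\eta$. The violation thus persists for

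$$\eta<\frac{\mathrm{tr}(L\rho)-g^{(\mathbb K)}_{\max}}{[1+(16n+1)(10n+2)]\sum|\ell(u,v)|}. \tag{15}$$

The data also determine the amount of entanglement. Suppose that a real strategy with source $\rho$ reproduces the ideal statistics of a real state $\tau$. Then $\Delta=0$, and Eq. (12) gives $\Lambda(\rho)=\tau$. Conversely, any source that can be converted to $\tau$ reproduces these statistics. Therefore, *the statistics of $\tau$ can be obtained from $\rho$ if and only if real local operations and shared randomness convert $\rho$ to $\tau$.* Every entanglement measure that is monotone under these operations is thereby certified to be at least its exact value on $\tau$.

Since $h_L^{(\mathbb R)}(\rho)$ is the support function of the compact convex set of states reachable from $\rho$, the maxima in Eq. (4) form a complete set of monotones. This is a real and fully device-independent counterpart of Buscemi's theorem [12].

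For imperfect data from a real strategy, the reconstruction $\rho_{\rm rec}=2^{-nm}\sum\Gamma(u,v)\sigma(u,v)$ obeys

$$\|\rho_{\rm rec}-\Lambda(\rho)\|_{\rm HS}\le(16n+1)\Big[2^{-nm}\sum_{u\cdot v=0}\Delta(u,v)^2\Big]^{1/2} \tag{16}$$

in the Hilbert-Schmidt norm. The same bound holds separately for the local and residual parts in Eq. (2), as these are orthogonal projections. The decomposition measured in Ref. [4] is thus accessible with untrusted devices.

Equation (4) also transfers the witness bound of any other class of states that is closed under local channels, such as biseparable states or states of bounded Schmidt number. For example, let $|{\pm i}\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$ and $L=\sum_\pm(|{\pm i}\rangle\langle{\pm i}|)^{\otimes n}$. A real unit vector on $k$ rebits has overlaps of equal modulus with the orthogonal vectors $|{\pm i}\rangle^{\otimes k}$, so each squared modulus is at most $1/2$. Real biseparable sources therefore obey $\mathcal B_L\le1/2$. The multi-rebit CFR state $L/2$ [11,23] gives $\mathcal B_L=1$. A fully $\mathbb C$-separable state is thus certified to be genuinely $n$-partite $\mathbb R$ entangled.

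Witnesses with complex entries are covered after adding one qubit per party. For the bound $g^{(\mathbb C)}_{\max}$, the central device can then be replaced by $n$ separate ones (SM, Sec. B). Every ordinary entanglement witness therefore becomes a tight linear Bell inequality in the broadcast scenario. This answers the robustness question of Ref. [15] when three receivers per party are allowed instead of two.

Finally, residual entanglement between two parties can be measured in the smaller network of Refs. [8,11]. Here, Alice and Bob each keep one output of their channel and send the other to Charlie. Alice has three binary settings $A_i$. Bob has three binary settings $B_i$ and six further ones, $D^\pm_{ik}$ with $i<k$. Charlie performs one measurement that returns three signs $c_i$. With $P_i=c_iA_i$, define

$$\begin{aligned}\delta_1&=\sum_i\big(1-\langle P_iB_i\rangle\big),\qquad \delta_2=\sum_{i<k}\Big(2-\sum_\pm\frac{\langle D^\pm_{ik}(P_i\pm P_k)\rangle}{\sqrt2}\Big),\\ \mathcal B_{\rm swap}&=-\langle c_1c_2c_3\rangle-20(\delta_1+\delta_2).\end{aligned} \tag{17}$$

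In Sec. C of the SM, we prove that *every bipartite real state $\rho$ satisfies*

$$\max_{\mathbb R\text{ strategies with source }\rho}\mathcal B_{\rm swap}=\mu(\rho):=\max_{J_A,J_B}\mathrm{tr}[\rho\,(J_A\otimes J_B)], \tag{18}$$

*where $J_A$ and $J_B$ range over real antisymmetric matrices of operator norm at most one.*

For two parties, $\rho_{\rm res}$ is the component of $\rho$ that is antisymmetric in both factors, so $\mu(\rho)>0$ exactly when $\rho_{\rm res}\ne0$. The single inequality $\mathcal B_{\rm swap}\le0$ hence detects all bipartite states that are $\mathbb C$ separable and $\mathbb R$ entangled, in every dimension.

On a rebit, every real antisymmetric matrix is a multiple of $i\sigma_y$. For two rebits, we therefore have $\mu(\rho)=|\langle\sigma_y\otimes\sigma_y\rangle|$. This is the rebit concurrence [3] and the modulus of the witness measured in Ref. [4]. In particular, $\mu(\rho_r)=|r|$, however small $r$ is.

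The contraction $J_A\otimes J_B$ has zero expectation value on $\mathbb R$-separable states. Hence, the trace distance of $\rho$ from these states is at least $\mu(\rho)/2$. Equality holds for $\rho_r$, whose distance from the maximally mixed state is $|r|/2$. Sources within trace distance $\varepsilon$ of the $\mathbb R$-separable states thus reach exactly

$$\max\mathcal B_{\rm swap}=\min\{2\varepsilon,1\}. \tag{19}$$

This is an exact trade-off of the kind that was bounded numerically, for a different functional, in Ref. [11].

## V. Conclusion

We converted every real witness into a linear Bell inequality whose real and complex bounds are the corresponding separability eigenvalues. The resulting tests detect all $\mathbb R$-entangled states and certify the exact value of their entanglement. This extends the characterization of Ref. [4] to any number of parties and any finite dimension, and it removes the need for a trusted basis, dimension, or measurement model.

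Some assumptions and costs remain. The certificate refers to everything the parties share, so attributing it to one source requires the auxiliary sources to be independent in the product-state sense; see Ref. [24] for a critique of this assumption. Our statements concern single-run probabilities, and we have not analyzed finite statistics or devices with memory. The constants are also not optimized. For CFR states, the guaranteed tolerance per correlator is about $0.001|r|$ for Eq. (13) and $0.004|r|$ for Eq. (17). Existing tests [10] are therefore preferable if the only aim is to exclude independent real sources. Whether Eq. (4) can be achieved with one outer device per party remains open.

---

# Supplemental Material

## A. Preliminaries

Suppose that $L$ has local dimensions $d_j$, and choose an even $m\geq 2$ with $2^m\ge d_j$ for all $j$. The embedding of $\mathbb K^{d_j}$ into $\mathbb K^{2^m}$ has a real left-inverse channel $\mathcal R_j$, which tests for the embedded subspace and prepares a fixed state if the test fails. Replace $L$ by $(\bigotimes_j\mathcal R_j)^\dagger(L)$. This preserves the expectation values of embedded states. It also preserves $h_L^{(\mathbb K)}$, as is seen by composing the channels in Eq. (3) with the embeddings or with the $\mathcal R_j$.

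For ideal observables, the encoding (6) satisfies

$$\begin{aligned}X_0(s)X_1(s)Z_2(Ms)\,E&=E, & X_0(s)Z_2(s)\,E&=E\,\sigma_x(s),\\ Z_0(t)Z_1(Nt)X_2(t)\,E&=E, & Z_0(t)Z_1(t)\,E&=E\,\sigma_z(t).\end{aligned} \tag{A1}$$

The upper-left operator shifts $\alpha$ by $s$ and supplies the phase $(-1)^{s\cdot M\beta}$. The lower-left one shifts $\beta$ by $t$ and supplies $(-1)^{\alpha\cdot t+\alpha\cdot Nt}=(-1)^{\alpha\cdot Mt}$. Both therefore permute the terms of Eq. (6). On the right, moving $\sigma_x(s)$ or $\sigma_z(t)$ through $\sigma_x(\alpha)\sigma_z(\beta)$ produces the sign $(-1)^{s\cdot\beta}$ or $(-1)^{t\cdot\alpha}$, which the key register cancels.

By the left identities, $X=P$, $Z=Q$, $C_x=G_x$, and $C_z=G_z$ hold on encoded vectors. Then $D_\pm=F_\pm$ holds there too, so $\Delta=0$. The right identities give $\Gamma(u,v)=\mathrm{tr}[\rho\,\sigma(u,v)]$.

Now consider an arbitrary strategy. It suffices to prove the bounds for each value of the shared randomness and then to average. We may take all measurements to be projective. To do so, attach a local ancilla in a fixed state and, for each setting with measurement operators $O_o$, extend the isometry $\sum_o\sqrt{O_o}\otimes|o\rangle$ to an orthogonal or unitary matrix. We also purify the state of the devices to a vector $\psi$. Both steps are possible over either field.

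All signs are then Hermitian involutions, and those obtained in one setting commute. In particular, $X(s)X(s')=X(s+s')$, and likewise for $Z$.

We use two elementary estimates. First, let $A,A'$ be contractions that commute with contractions $B,B'$. From $AA'-B'B=A(A'-B')+B'(A-B)$, we get

$$\|(AA'-B'B)\psi\|\le\|(A-B)\psi\|+\|(A'-B')\psi\|. \tag{A2}$$

For Hermitian involutions, $\|(A-B)\psi\|^2=2-2\langle AB\rangle$. The right-hand side of Eq. (A2) is then at most $2(2-\langle AB\rangle-\langle A'B'\rangle)^{1/2}$.

Second, let $P,Q$ be Hermitian involutions that commute with Hermitian involutions $D_\pm$. Set $F_\pm=(P\pm Q)/\sqrt2$ and $f=2-\langle D_+F_+\rangle-\langle D_-F_-\rangle$. Then

$$\|(PQ+QP)\psi\|\le4\sqrt f. \tag{A3}$$

Indeed, $H=(PQ+QP)/2$ satisfies $F_\pm^2=1\pm H$, so $D_\pm F_\pm\le|F_\pm|=\sqrt{1\pm H}$. For $|h|\le1$, we have

$$\big(\sqrt{1+h}+\sqrt{1-h}\big)^2=2+2\sqrt{1-h^2}\le4-h^2\le(2-h^2/4)^2.$$

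Thus, $f\ge\langle H^2\rangle/4$, which is Eq. (A3).

## B. Witnessing

We prove Eq. (12) in four steps. The first two adapt the standard swap isometry of self-testing [25] in its multiqubit form [26].

*Step 1: Commutation relations.* Fix an outer device and a pair $(s,t)$, and let $\epsilon=(-1)^{s\cdot t}$. Write $e(s,t)=f_0+f$, where $f_0=2-\langle XP\rangle-\langle ZQ\rangle$ and $f=2-\langle D_+F_+\rangle-\langle D_-F_-\rangle$.

The involutions $P$ and $Q$ act on other devices. By Eq. (A2), both $\|(ZX-PQ)\psi\|$ and $\|(XZ-QP)\psi\|$ are at most $2\sqrt{f_0}$.

We also have $\|(PQ-\epsilon QP)\psi\|\le4\sqrt f$. For $\epsilon=-1$, this is Eq. (A3). For $\epsilon=1$, it follows from two applications of Eq. (A2) and $D_+D_-=D_-D_+$. Together,

$$\big\|[Z(t)X(s)-(-1)^{s\cdot t}X(s)Z(t)]\psi\big\|^2\le16\big(\sqrt{f_0}+\sqrt f\big)^2\le32\,e(s,t). \tag{B1}$$

*Step 2: Local isometries.* Let $\Pi_z=2^{-m}\sum_t(-1)^{t\cdot z}Z(t)$ be the projectors of the device's $z$ setting. Define

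$$S=\sum_{z\in V}|z\rangle\otimes X(z)\Pi_z. \tag{B2}$$

This is an isometry over $\mathbb K$. Let $\tilde X(s)$ and $\tilde Z(t)$ denote $\sigma_x(s)$ and $\sigma_z(t)$ on the new register. Then

$$\begin{aligned}SZ(t)&=\tilde Z(t)S,\\ SX(s)-\tilde X(s)S&=\sum_z|z\rangle\otimes X(z)\big[\Pi_zX(s)-X(s)\Pi_{z+s}\big].\end{aligned} \tag{B3}$$

The bracket equals $2^{-m}\sum_t(-1)^{t\cdot z}[Z(t)X(s)-(-1)^{s\cdot t}X(s)Z(t)]$. Parseval's identity and Eq. (B1) give

$$\begin{aligned}\big\|[SX(s)-\tilde X(s)S]\psi\big\|^2&=2^{-m}\sum_t\big\|[Z(t)X(s)-(-1)^{s\cdot t}X(s)Z(t)]\psi\big\|^2\\&\le32\,\bar e(s).\end{aligned} \tag{B4}$$

Let $\mathcal S$ be the tensor product of these isometries over all outer devices, and let $\phi=\mathcal S\psi$. For fixed $(u,v)$, define $\tilde K$, $\tilde G_x$, and $\tilde G_z$ by Eqs. (7) and (10) with a tilde on every factor. The first line of Eq. (B3) implies the exact identity

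$$\Gamma(u,v)=\langle\phi|C_xC_z\tilde K|\phi\rangle. \tag{B5}$$

Both $\mathcal SG_x$ and $\tilde G_x\mathcal S$ are tensor products of isometries, and they differ only at the devices $j1$. Replacing one factor at a time yields

$$\|(C_x-\tilde G_x)\phi\|\le\sqrt{2(1-\langle C_xG_x\rangle)}+\sum_j\sqrt{32\,\bar e_{j1}(u_j)}.$$

Squaring, applying the Cauchy-Schwarz inequality, and dividing by two, we find

$$1-\langle\phi|C_x\tilde G_x|\phi\rangle\le(16n+1)\Big[1-\langle C_xG_x\rangle+\sum_j\bar e_{j1}(u_j)\Big]. \tag{B6}$$

The same bound holds for $C_z$ and $G_z$, with $\bar e_{j2}(v_j)$ in place of $\bar e_{j1}(u_j)$.

*Step 3: A joint probability distribution.* Exchanging $\tilde K$ with $\tilde G_x$ or with $\tilde G_z$ produces the sign $(-1)^{u\cdot v}=1$. Exchanging $\tilde G_x$ with $\tilde G_z$ produces a sign with exponent

$$\sum_j(u_j\cdot Nv_j+Mu_j\cdot v_j)=u\cdot v=0.$$

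The operators $C_x$ and $C_z$ belong to one setting of the central device. Hence, $C_x$, $C_z$, $\tilde G_x$, $\tilde G_z$, and $\tilde K$ are mutually commuting Hermitian involutions and have a joint distribution in the state $\phi$.

The signs $C_xC_z\tilde K$ and $\tilde G_x\tilde G_z\tilde K$ can differ only if $C_x\ne\tilde G_x$ or $C_z\ne\tilde G_z$, and they then differ by at most two. These two events have probabilities $(1-\langle\phi|C_x\tilde G_x|\phi\rangle)/2$ and $(1-\langle\phi|C_z\tilde G_z|\phi\rangle)/2$. The union bound and Eqs. (B5) and (B6) give

$$\big|\Gamma(u,v)-\langle\phi|\tilde G_x\tilde G_z\tilde K|\phi\rangle\big|\le(16n+1)\,\Delta(u,v). \tag{B7}$$

*Step 4: Decoding.* On the two new registers of party $j$, define

$$\bar X_j(s)=\tilde X_{j1}(s)\tilde Z_{j2}(Ns),\qquad \bar Z_j(t)=\tilde Z_{j1}(Mt)\tilde X_{j2}(t). \tag{B8}$$

Both families are representations of $V$. Since $M+N=1$, they obey $\bar Z_j(t)\bar X_j(s)=(-1)^{s\cdot t}\bar X_j(s)\bar Z_j(t)$ exactly.

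The factor of $\tilde G_x\tilde G_z\tilde K$ belonging to party $j$ is

$$\tilde X_{j1}(u_j)\tilde Z_{j1}(Mv_j)\,\tilde Z_{j2}(Mu_j)\tilde X_{j2}(v_j)\tilde Z_{j2}(u_j)=(-1)^{u_j\cdot v_j}\bar X_j(u_j)\bar Z_j(v_j).$$

The signs multiply to one, so $\tilde G_x\tilde G_z\tilde K=\prod_j\bar X_j(u_j)\bar Z_j(v_j)$.

Let $\bar S_j$ be the isometry (B2) built from $\bar X_j$ and $\bar Z_j$. The bracket in Eq. (B3) now vanishes. Thus, $\bar S_j$ maps $\bar X_j(s)$ and $\bar Z_j(t)$ exactly to $\sigma_x(s)$ and $\sigma_z(t)$ on its new register.

Define $\Lambda_j$ as follows: apply $\mathcal E_j$, discard output $j0$, attach the measurement ancillas, apply $S_{j1}\otimes S_{j2}$ and then $\bar S_j$, and keep only the last new register. This is a channel over $\mathbb K$ that does not depend on $(u,v)$, and

$$\langle\phi|\tilde G_x\tilde G_z\tilde K|\phi\rangle=\mathrm{tr}\big[\sigma(u,v)\,(\Lambda_1\otimes\cdots\otimes\Lambda_n)(\rho)\big].$$

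Inserting this into Eq. (B7) and averaging over the shared randomness proves Eq. (12).

It remains to treat a Hermitian witness $L$ with complex entries. Using transposition flags as in Refs. [14,15], give each party one more qubit, let $\Omega=(|{+i}\rangle\langle{+i}|)^{\otimes n}$, and set

$$L'=\sum_{I\subseteq\{1,\dots,n\}}L^{\mathrm T_I}\otimes\Omega^{\mathrm T_I}. \tag{B9}$$

This operator is Hermitian and invariant under every partial transposition, so it is real symmetric. The $\Omega^{\mathrm T_I}$ form a complete set of orthogonal product projectors. Hence, $\mathrm{tr}[L'(\rho\otimes\Omega)]=\mathrm{tr}(L\rho)$.

On a complex product state, $\langle L'\rangle$ is a convex combination of expectation values of $L$ in partially transposed product states, which are again product states. Therefore, $L'$ and $L$ have the same $g_{\max}^{(\mathbb C)}$, and $\mathcal B_{L'}$ reproduces both the bound and the violation of $L$.

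The padding in Sec. A preserves invariance under partial transpositions, because real channels commute with transposition. The expansion (5) of $L'$ thus contains only terms with $u_j\cdot v_j=0$ for every $j$. For those terms, $\sigma_x(u_j)$ and $\sigma_z(v_j)$ can be measured jointly on share $j0$ alone, and $C_x$ and $C_z$ are products of the separate outcomes. Separate devices therefore attain the ideal value. They also obey the upper bound, since they form a special case of a central device.

## C. Entanglement swapping

We first prove the upper bound in Eq. (18). As in Sec. A, the measurements are projective and $\psi$ is real. Let $c=c_1c_2c_3$, and split

$$U=A_1A_2A_3=U_s+U_a,\qquad W=B_1B_2B_3=W_s+W_a$$

into symmetric and antisymmetric parts. All four parts are contractions.

Set $p=\sum_i\|(P_i-B_i)\psi\|\le\sqrt{6\delta_1}$. Iterating Eq. (A2) gives

$$\|(cU-W^{\rm T})\psi\|\le p,\qquad\|(cU^{\rm T}-W)\psi\|\le p. \tag{C1}$$

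With $y=\|U_s\psi\|$, it follows that $\langle cUW\rangle\ge1-p^2/2$ and $\|W_s\psi\|\le y+p$.

To bound $y$, we use the identity

$$2U_s=A_1\{A_2,A_3\}-\{A_1,A_3\}A_2+A_3\{A_1,A_2\}.$$

Let $f_{ik}$ be the three summands of $\delta_2$. Equation (A3) gives $\|\{A_i,A_k\}\psi\|=\|\{P_i,P_k\}\psi\|\le4\sqrt{f_{ik}}$. In the middle term, replacing $A_2\psi$ by $c_2B_2\psi$ changes the norm by at most $2\|(P_2-B_2)\psi\|\le2\sqrt{2\delta_1}$, and $c_2B_2$ commutes with the anticommutator. Thus,

$$y\le2\sum_{i<k}\sqrt{f_{ik}}+\sqrt{2\delta_1}\le\sqrt{12\delta_2}+\sqrt{2\delta_1}. \tag{C2}$$

The operators $cU_sW_a$ and $cU_aW_s$ are antisymmetric, so their expectation values in the real vector $\psi$ vanish. Hence, $\langle cUW\rangle=\langle cU_sW_s\rangle+\langle cU_aW_a\rangle$, and

$$\begin{aligned}1-\langle cU_aW_a\rangle&\le\tfrac12p^2+y(y+p)\\&\le(5+2\sqrt3)\delta_1+12\delta_2+(4\sqrt6+6\sqrt2)\sqrt{\delta_1\delta_2}\\&\le20(\delta_1+\delta_2).\end{aligned} \tag{C3}$$

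The last line uses $5+2\sqrt3<8.5$, $4\sqrt6+6\sqrt2<19$, and $19\sqrt{\delta_1\delta_2}\le11.5\,\delta_1+8\,\delta_2$.

The symmetric contraction $O=U_aW_a$ commutes with $c$, so $O-c=-c(1-cO)\le1-cO$. With Eq. (C3), this yields

$$\mathcal B_{\rm swap}\le-\langle U_aW_a\rangle.$$

The adjoint of a real channel maps real antisymmetric contractions to real antisymmetric contractions. Pulling $-U_a$ and $W_a$ back through Alice's and Bob's channels therefore proves $\mathcal B_{\rm swap}\le\mu(\rho)$.

For attainability, let $J_A$ and $J_B$ be optimal in Eq. (18), and let $J=i\sigma_y$. Alice applies the channel

$$\tau\mapsto\sum_\pm\mathrm{tr}\Big[\tau\,\frac{1\pm iJ_A}{2}\Big]\frac{1\pm iJ}{2}=\frac{\mathrm{tr}(\tau)\,1-\mathrm{tr}(\tau J_A)\,J}{2}. \tag{C4}$$

Its Choi matrix is real and positive semidefinite, so it has real Kraus operators. Its adjoint maps $J$ to $J_A$. Bob does the same with $-J_B$. Since $\sigma_y\otimes\sigma_y=-J\otimes J$, the resulting two rebits have $\langle\sigma_y\otimes\sigma_y\rangle=\mu(\rho)$.

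Following the reference-frame construction of Refs. [7,11], each party copies its rebit with the real isometry $|{\pm i}\rangle\mapsto|{\pm i}\rangle|{\pm i}\rangle$. Each also prepares the pair $(|00\rangle+|11\rangle)/\sqrt2$. One copy and one half of the pair are sent to Charlie.

Alice measures $A_1=\sigma_x$ and $A_2=\sigma_z$ on her half of the pair, and $A_3=\sigma_y\otimes\sigma_y$ on that half and her copy. These observables are real and anticommute pairwise. Bob chooses the $B_i$ in the same way and sets $D^\pm_{ik}=(B_i\pm B_k)/\sqrt2$.

Charlie measures $c_1=\sigma_x\otimes\sigma_x$ and $c_2=\sigma_z\otimes\sigma_z$ on his two halves, and $w=\sigma_y\otimes\sigma_y$ on his two copies. He outputs $c_1$, $c_2$, and $c_3=-c_1c_2w$.

On the prepared state, $A_1B_1=c_1$, $A_2B_2=c_2$, and $A_3B_3=-c_1c_2w=c_3$. Hence, $\delta_1=\delta_2=0$ and $\mathcal B_{\rm swap}=\langle w\rangle=\mu(\rho)$, which completes the proof of Eq. (18).
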